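# A Short Proof of the Asymptotic Expansion of the Continuous Treatment Effect Estimator with Measurement Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zhang (2023) estimate the average dose-response function of a mismeasured treatment by combining deconvolution kernels with local generalised empirical likelihood weights. We give a short proof of their main theorem, the asymptotic linear expansion and normality of this estimator. We write the estimation error as an exact sum of four terms and control the only difficult one by a self-bounding second moment inequality. The expansion is derived once for all error distributions and needs no Donsker condition. We use the growth condition on the sieve dimension under which Huang and Zhang show the weights to be consistent. Their main theorem, as printed, omits this condition. We show that the theorem is false without it, and that it cannot be relaxed by any power of the dimension.

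## 1. Introduction

The average dose-response function (ADRF) records the mean outcome that a population would have at each level of a continuous treatment. When the treatment is observed exactly, the ADRF can be estimated by smoothing a doubly robust pseudo-outcome (Kennedy et al., 2017) or by reweighting the sample (Ai et al., 2021, 2026). Huang and Zhang (2023), henceforth HZ, studied treatments observed with additive noise. They localise with the deconvolution kernel of Stefanski and Carroll (1990) and Fan and Truong (1993), and choose weights that balance a growing number $K$ of functions of the covariates. Their main result, Theorem 4.2, gives the bias, linear expansion and limiting distribution of the estimator for ordinary smooth errors. Their Theorem 4.4 is the supersmooth counterpart.

Two features make the analysis delicate. The weights depend nonlinearly on $K$ estimated coefficients. Moreover, the kernel takes both signs, so bounding a sample Taylor remainder in absolute value loses a power of the bandwidth. The route described by HZ introduces a population sieve solution, establishes rates for the weights under each type of error, and invokes empirical process theory through a Donsker condition. The details occupy two appendices of their supplementary file, which we have not consulted. We know of no other proof.

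We expand only population quantities and never form the sample Hessian. The balancing equations give an exact four-term formula for the estimation error. Three terms are handled by variance bounds and the contraction inequality. The fourth is a linear functional of the error in the weights. To treat it, we show that the largest root mean squared error $\Theta$ of a unit linear combination of the coefficients satisfies $\Theta\le C\cdot\text{rate}+o(1)\Theta$, with no factor $\sqrt K$ in the rate. The error distribution enters only through the second moment of the kernel. None of HZ's intermediate results is used.

The printed theorem needs a correction. HZ present the consistency of the weights, their Theorem 4.1, as the first step towards Theorem 4.2, but do not repeat its rate condition there. We restore that condition, and prove in Proposition 1 that the theorem fails without it. Remarks 1 and 2 list the remaining points at which we make their statement precise.

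Several ingredients are known. Reducing the error of a weighting estimator through the balancing equations is standard; see Chan et al. (2016), Zhao and Percival (2017) and Ben-Michael et al. (2021). Hirshberg et al. (2019) use contraction in the analysis of balancing weights. Our Lemma 2 is the usual peeling argument (van der Vaart and Wellner, 1996, Section 3.4), and the variance calculation is in the style of Fan (1991). Dimension-free rates for functionals of estimators of growing dimension, and the second-order bias that limits them, were studied by Portnoy (1988), Newey (1997) and Lin et al. (2024). We have not seen the self-bounding proof of Lemma 3 elsewhere.

Sections 2 and 3 describe the model and the estimator, and Section 4 states the results. Appendix A proves the expansion, Appendix B derives the limiting distributions, and Appendix C contains the counterexample.

## 2. Basic Framework

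Let $T$ be a treatment with density $f_T$ and support $\mathcal T$, let $X$ be a covariate vector with support $\mathcal X$, and let $Y^*(t)$ be the potential outcomes. The data are $N$ independent copies of $(S,X,Y)$, where $S=T+U$. The error $U$ is independent of $(T,X,Y)$ and has a known characteristic function $\phi_U$ without zeros.

**Assumption 1.** There is no interference, $Y=Y^*(T)$, $T$ is independent of $\{Y^*(t)\}_{t\in\mathcal T}$ given $X$, and $f_{T|X}>0$ on $\mathcal T$.

Put $\pi_0(t,x)=f_T(t)/f_{T|X}(t|x)$ and $m(t,x)=\mathbb E(Y|T=t,X=x)$. The ADRF $\mu(t)=\mathbb E\{Y^*(t)\}$ then satisfies
$$\mu(t)=\mathbb E\{m(t,X)\}=\mathbb E\{\pi_0(t,X)Y\mid T=t\}.\tag{1}$$

## 3. Estimation Procedure

Fix $t$, and let $L$ be a kernel with Fourier transform $\phi_L$. For a bandwidth $b$, define
$$L_{U,b}(y)=\frac1{2\pi}\int e^{-iwy}\frac{\phi_L(bw)}{\phi_U(w)}\,dw,\qquad W_b=L_{U,b}(t-S).$$
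The integral is assumed to converge absolutely, as it does under Assumption O or S below. Fourier inversion gives
$$\mathbb E(W_b\mid T,X,Y)=b^{-1}L\{(t-T)/b\}.\tag{2}$$

Let $\mathbb P_N$ denote the sample average, $u_K(x)\in\mathbb R^K$ a sieve basis, and $\rho$ a concave criterion. Given bandwidths $h_0$ and $h$, HZ choose $\widehat\lambda$ to maximise
$$\widehat G(\lambda)=\frac{\mathbb P_N[W_{h_0}\,\rho\{\lambda^\top u_K(X)\}]}{\mathbb P_NW_{h_0}}-\lambda^\top\mathbb P_Nu_K(X),\tag{3}$$
and set
$$\widehat\pi(x)=\rho'\{\widehat\lambda^\top u_K(x)\},\qquad \widehat\mu(t)=\frac{\mathbb P_N\{W_h\,\widehat\pi(X)Y\}}{\mathbb P_NW_h}.\tag{4}$$

**Remark 1.** Since $W_{h_0}$ can be negative, $\widehat G$ may be unbounded above. We therefore take $\widehat\lambda$ to be a measurable maximiser over
$$\Lambda=\{\lambda:\lambda^\top u_K(x)\in I\text{ for all }x\in\mathcal X\},$$
where $I$ is any fixed interval satisfying Assumption 5. We show that this restriction is inactive with probability tending to one. Thus $\widehat\lambda$ is HZ's estimator whenever $\widehat G$ is strictly concave, as they take it to be. The proofs apply equally to any stationary point of $\widehat G$ in $\Lambda$.

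## 4. Large Sample Properties

Throughout, $K\to\infty$ and $h,h_0\to0$ as $N\to\infty$. The assumptions are numbered as in HZ.

**Assumption 2.** $L$ is even, $\int L=1$ and $\int v^2|L(v)|\,dv<\infty$.

**Assumption 3.** $\mathcal X$ and $\mathcal T$ are compact, $f_{T|X}$ is bounded away from zero on $\mathcal T\times\mathcal X$, and $t$ is interior to $\mathcal T$.

**Assumption 4.** Almost surely, $f_{T|X}(\cdot|X)$ and $f_{T|Y,X}(\cdot|Y,X)$ are twice continuously differentiable on $\mathcal T$. Together with these derivatives, they are bounded by $D_1(X)$ and $D_2(Y,X)$, respectively, where $\mathbb E(D_1^2+|Y|D_2)<\infty$.

**Assumption 5.** (i) $\pi_0(t,\cdot)$ is continuous. The criterion $\rho$ is $C^3$ with $\rho''<0$ on a compact interval $I$ whose interior contains the range of $(\rho')^{-1}\{\pi_0(t,\cdot)\}$. (ii) For some $\alpha>0$ and $\lambda_t\in\mathbb R^K$,
$$\sup_x|(\rho')^{-1}\{\pi_0(t,x)\}-\lambda_t^\top u_K(x)|=O(K^{-\alpha}).$$

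**Assumption 6.** (i) The eigenvalues of $\mathbb E\{u_K(X)u_K(X)^\top|T=\tau\}$ are bounded away from zero and infinity, uniformly in $K$ and $\tau\in\mathcal T$. (ii) $\sup_x\|u_K(x)\|\le\zeta(K)$, where $\zeta(K)(K^{-\alpha}+h_0^2+h^2)\to0$.

**Assumption 7.** For some $\ell>0$ and $\gamma_t\in\mathbb R^K$, $\sup_x|m(t,x)-\gamma_t^\top u_K(x)|=O(K^{-\ell})$.

**Assumption 8.** For some $\nu>0$, $\sup_{\tau\in\mathcal T}\mathbb E(|Y|^{2+\nu}|T=\tau)<\infty$.

**Remark 2.** We ask for two density derivatives and two kernel moments where HZ ask for three. We also drop their Donsker smoothness condition on $\pi_0$. On the other hand, we make four requirements explicit.

- The point $t$ is interior, because under Assumption 3 the densities jump at the boundary of $\mathcal T$.
- The envelopes in Assumption 4 have moments. HZ state only almost sure integrability in $t$, but use it to differentiate under the expectation, which requires a condition of this kind.
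- The bounds in Assumptions 6 and 8 are uniform in the conditioning value. Since $\pi_0(t,\cdot)$ is bounded above and below and $m(t,\cdot)$ is bounded, Assumption 8 is their moment condition in this uniform form.
- The criterion is smooth and strictly concave, as are all those listed by HZ.

To state the results, let
$$Z_1=\pi_0(t,X)Y-\mu(t),\qquad Z_2=\mu(t)-\pi_0(t,X)m(t,X),$$
$$\eta=Z_1W_h+Z_2W_{h_0}-\mathbb E(Z_1W_h+Z_2W_{h_0}).$$
This $\eta$ is the function $\eta_{h,h_0}$ of HZ. With $\kappa_{21}=\int v^2L(v)\,dv$, the bias constants are
$$B_1=\frac{\kappa_{21}}2\left[\mathbb E\frac{Y\,\partial_t^2f_{T|Y,X}(t|Y,X)}{f_{T|X}(t|X)}-\frac{\mu(t)f_T''(t)}{f_T(t)}\right],$$
$$B_2=\frac{\kappa_{21}}2\left[\frac{\mu(t)f_T''(t)}{f_T(t)}-\mathbb E\frac{m(t,X)\,\partial_t^2f_{T|X}(t|X)}{f_{T|X}(t|X)}\right].$$
Finally, put $v_b=\mathbb EW_b^2$ and $s_b=(v_b/N)^{1/2}$. The first theorem does not restrict the type of error.

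**Theorem 1.** *Suppose that Assumptions 1–8 hold and that*
$$K^{-\alpha-\ell}=o(h^2),\qquad s_h\to0,\qquad \zeta(K)\sqrt K\,s_{h_0}\to0.\tag{5}$$
*Then*
$$\widehat\mu(t)-\mu(t)=B_1h^2+B_2h_0^2+\frac{\mathbb P_N\eta}{f_T(t)}+o_P(h^2+h_0^2)+o_P(s_h+s_{h_0}).\tag{6}$$

The proof is given in Appendix A.

### 4.1 Asymptotics for Ordinary Smooth Errors

**Assumption O.** For some $\beta\ge1$ and $c_U>0$, $w^\beta\phi_U(w)\to c_U$ as $w\to\infty$. The function $|w|^\beta\phi_L(w)$ is integrable and square integrable.

Define
$$J(v)=\frac1{2\pi c_U}\int e^{-iwv}|w|^\beta\phi_L(w)\,dw,\qquad R_{jk}(\tau)=\mathbb E(Z_jZ_k|T=\tau),$$
$$\Sigma_{jk}=\{(R_{jk}f_T)*f_U\}(t)/f_T^2(t).$$
The functions $R_{11}$, $R_{22}$ and $R_{12}$ are HZ's $R_1^2$, $R_2^2$ and $R_1R_2$. Note that only the conditioning value $\tau$ moves in the convolution; the $t$ inside $Z_1$ and $Z_2$ stays fixed. Their $w^\beta$ in $J$ is read as $|w|^\beta$.

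**Theorem 2.** *Suppose that Assumptions 1–8 and O hold, $K^{-\alpha-\ell}=o(h^2)$, $Nh^{1+2\beta}\to\infty$ and*
$$\zeta(K)\sqrt{K/(Nh_0^{1+2\beta})}\to0.\tag{7}$$
*Then (6) holds with last term $o_P[\{N(h\wedge h_0)^{1+2\beta}\}^{-1/2}]$. Furthermore:*

a) *if $h=o(h_0)$, then $\sqrt{Nh^{1+2\beta}}\,\mathbb P_N\eta/f_T(t)\to_dN(0,V_1)$, where $V_1=\Sigma_{11}\int J^2$;*

b) *if $h_0=o(h)$, then $\sqrt{Nh_0^{1+2\beta}}\,\mathbb P_N\eta/f_T(t)\to_dN(0,V_2)$, where $V_2=\Sigma_{22}\int J^2$;*

c) *if $h_0=\tilde ch$ for a constant $\tilde c>0$, then $\sqrt{Nh^{1+2\beta}}\,\mathbb P_N\eta/f_T(t)\to_dN(0,V_3)$, where*
$$V_3=\Sigma_{11}\int J^2+\frac{\Sigma_{22}}{\tilde c^{\,2+2\beta}}\int J^2(v/\tilde c)\,dv+\frac{2\Sigma_{12}}{\tilde c^{\,1+\beta}}\int J(v)J(v/\tilde c)\,dv.$$

The proof is given in Appendix B. These are the conclusions of HZ's Theorem 4.2, with the remainders $o(h^2)$ and $o(h_0^2)$ understood in probability. They hold for every $\ell>0$ and in all three bandwidth regimes. The rate condition printed there is
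$$\frac{(K^{-\ell}+h_0^2)(K^{-\alpha}+h_0^2)}{h^2}+\frac{(h\wedge h_0)^{1/2+\beta}}{h_0^{1+2\beta}}\frac K{\sqrt N}\to0.\tag{8}$$
Of (8), we need only $K^{-\alpha-\ell}=o(h^2)$. The condition $Nh^{1+2\beta}\to\infty$ makes the denominator in (4) consistent, and (7) is the hypothesis of HZ's Theorem 4.1.

When $h_0=O(h)$ and $\zeta(K)=O(\sqrt K)$, as for B-splines, all our rate conditions follow from (8). In other cases, such as power series, (7) can be more restrictive than (8), and we do not claim it is optimal for each particular basis. In the generality of the theorem, however, it can be neither omitted nor weakened by a power of $K$.

**Proposition 1.** *For every $\omega<1/2$, there are a model and a sieve that satisfy all the printed hypotheses of HZ's Theorem 4.2, including (8), and also*
$$\zeta(K)K^\omega(Nh_0^{1+2\beta})^{-1/2}\to0,$$
*but for which the expansion in Theorem 2 fails. In this example $\widehat G$ is strictly concave with probability tending to one, and $\widehat\pi$ is uniformly consistent.*

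The example is constructed in Appendix C.

### 4.2 Asymptotics for Supersmooth Errors

**Assumption S.** For some $\beta\ge1$, $d_0,\gamma>0$ and $\beta_0\in\mathbb R$, $|\phi_U(w)|\ge d_0|w|^{\beta_0}\exp(-|w|^\beta/\gamma)$ for large $|w|$. The function $\phi_L$ is supported on $[-1,1]$.

Let $e(b)=b^k\exp(-b^{-\beta}/\gamma)$, where $k=\max(1/2,\,1-\beta-\beta_0)$.

**Theorem 3.** *Suppose that Assumptions 1–8 and S hold, $K^{-\alpha-\ell}=o(h^2)$, $\sqrt N\,e(h)\to\infty$ and $\zeta(K)\sqrt{K/N}/e(h_0)\to0$. Then $v_b=O\{e(b)^{-2}\}$, the expansion (6) holds, and*
$$\mathbb P_N\eta=O_P[N^{-1/2}\{e(h)\wedge e(h_0)\}^{-1}].$$
*If also $\operatorname{var}(\eta)\ge c(v_h+v_{h_0})$ for some $c>0$, then $\sqrt N\,\mathbb P_N\eta/\sqrt{\operatorname{var}(\eta)}\to_dN(0,1)$. In that case the last term of (6) can be absorbed into a factor $1+o_P(1)$ on $\mathbb P_N\eta$.*

The proof is given in Appendix B. This is HZ's Theorem 4.4 with three adjustments.

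- The condition on $\zeta(K)$ is carried over from their Theorem 4.3.
- We keep track of $\beta_0$. The exponent $k$ equals their value $1/2$ whenever $\beta_0\ge1/2-\beta$, which covers Gaussian and Cauchy errors.
- A non-degeneracy condition replaces their lower bound on $v_h$. That bound alone cannot give normality, since $\eta\equiv0$ when $Y=m(t,X)$ and $h=h_0$.

Conditioning on $(T,U)$ shows that non-degeneracy holds if the matrix $\{R_{jk}(\tau)\}$ is uniformly positive definite. When $h=h_0$, it suffices that $R_{11}+2R_{12}+R_{22}$ be bounded away from zero.

## Appendix A. Proof of Theorem 1

### A.1 Preliminaries

Write $f=f_T(t)$, $\mu=\mu(t)$, $\pi=\pi_0(t,X)$, $m=m(t,X)$, $u=u_K(X)$ and $\zeta=\zeta(K)$. On kernel quantities, the subscript $0$ stands for $h_0$. Positive constants $c$ and $C$ do not depend on $N$, and all bounds are for large $N$.

The operators $P$ and $P_t$ integrate over a fresh observation, unconditionally and given $T=t$, with estimates held fixed. The norm $\|\cdot\|_2$ is the $L_2$ norm over the sample. For a function $Z$ of $(X,Y)$, put
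$$\|Z\|_t^2=P_tZ^2,\qquad M(Z)^2=\sup_\tau\mathbb E(Z^2|T=\tau),\qquad \Delta_b(Z)=\mathbb P_N(W_bZ)-fP_tZ.$$
Also put $\widehat f_b=\mathbb P_NW_b=f+\Delta_b(1)$ and $\epsilon_b=s_b+b^2$.

The letter $w$ denotes a bounded function of $X$. We have $Pw=P_t(\pi w)$, and so $Pw^2\le C\|w\|_t^2$. Assumption 6 gives $\|a^\top u\|_t\asymp M(a^\top u)\asymp\|a\|$ and $c\sqrt K\le M(\|u\|)\le C\sqrt K$. In particular $\zeta\ge c\sqrt K$, so $\epsilon_0\to0$.

*Variance.* Since $U$ is independent of $(T,X,Y)$,
$$P(W_b^2Z^2)\le v_bM(Z)^2.\tag{A1}$$
By (2), Jensen's inequality and Fatou's lemma, $v_b\ge c/b$. Hence $N^{-1/2}=o(s_b)$.

*Bias.* Let $Z$ be a function of $V$, where $V=X$ or $V=(Y,X)$. By (2),
$$P(W_bZ)-fP_tZ=b^2P(Z\chi_b),\qquad \chi_b=b^{-2}\int L(v)\{f_{T|V}(t-bv|V)-f_{T|V}(t|V)\}\,dv.\tag{A2}$$
As $t$ is interior, the first-order Taylor remainder of $f_{T|V}$ at $t-y$ is at most $Cy^2D_j$ for all real $y$, where $D_j$ is the relevant envelope. Since $L$ is even, $|\chi_b|\le CD_j$, and dominated convergence gives $\chi_b\to\kappa_{21}\partial_t^2f_{T|V}(t|V)/2$.

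Thus, for $Z=Y$ or $Z=w$, and any bounded function $\varphi$ of $X$,
$$|P(W_b\varphi Z)-fP_t(\varphi Z)|\le Cb^2\|\varphi\|_\infty M(Z),\qquad \|\Delta_b(\varphi Z)\|_2\le C\epsilon_b\|\varphi\|_\infty M(Z).\tag{A3}$$

*Trial weights.* Let $g=\lambda_t^\top u$ and $p_\delta=\rho'(g+\delta^\top u)$. Put $\widehat\delta=\widehat\lambda-\lambda_t$ and $\mathcal D_r=\{\delta:\lambda_t+\delta\in\Lambda,\ \|\delta\|\le r\}$. By Assumption 5, $g$ stays inside $I$ at a fixed distance from its endpoints, and $\|\rho'(g)-\pi\|_\infty\le CK^{-\alpha}$.

**Lemma 1.** *If $\psi(x,\cdot)$ is 1-Lipschitz and $\psi(x,0)=0$ for every $x$, then*
$$\Big\|\sup_{\delta\in\mathcal D_r}\big|(\mathbb P_N-P)\{W_bZ\,\psi(X,\delta^\top u)\}\big|\Big\|_2\le4r\,s_b\,M(Z\|u\|).$$

*Proof.* Let $\varepsilon_i$ be independent random signs. We use two textbook inequalities. Symmetrisation (van der Vaart and Wellner, 1996, Lemma 2.3.1) states that, for a class of functions $F$,
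$$\big\|\sup_F|(\mathbb P_N-P)F|\big\|_2\le2\big\|\sup_F|N^{-1}\textstyle\sum_i\varepsilon_iF_i|\big\|_2.$$
Contraction (Ledoux and Talagrand, 1991, Theorem 4.12) states that, for bounded $A\subset\mathbb R^N$ and 1-Lipschitz maps $\psi_i$ vanishing at zero,
$$\big\|\sup_{y\in A}|\textstyle\sum_i\varepsilon_i\psi_i(y_i)|\big\|_2\le2\big\|\sup_{y\in A}|\sum_i\varepsilon_iy_i|\big\|_2.$$
Let $k_i$ and $u_i$ be the $i$th observed values of $W_bZ$ and $u$. After symmetrising, apply contraction given the data, with $y_i=k_i\delta^\top u_i$ and $\psi_i(y)=k_i\psi(X_i,y/k_i)$, omitting terms with $k_i=0$. The resulting bound is $4r$ times the root mean square of $\|N^{-1}\sum_i\varepsilon_ik_iu_i\|$. This equals $4r\{P(W_b^2Z^2\|u\|^2)/N\}^{1/2}$, and (A1) completes the proof. ∎

We apply Lemma 1, up to a constant factor, to $y\rho'(g+y)$ and $\rho'(g+y)-\rho'(g)$. Both are Lipschitz for $g+y\in I$, and we extend them by constants outside this interval.

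### A.2 The Balancing Equations

For $w=a^\top u$, differentiating (3) and using $Pw=P_t(\pi w)$ gives
$$\widehat f_0\,a^\top\nabla\widehat G(\lambda_t+\delta)=\mathbb P_N(W_0p_\delta w)-\widehat f_0\,\mathbb P_Nw=fP_t\{(p_\delta-\pi)w\}-\Xi_\delta(w),\tag{A4}$$
where
$$\Xi_\delta(w)=\Delta_0(Pw-p_\delta w)+\widehat f_0(\mathbb P_N-P)w.$$
By (A3), the event $\mathcal A=\{f/2\le\widehat f_0\le2f\}$ has probability tending to one.

**Lemma 2.** $\|\widehat\delta\|=O_P(r_N)$, *where* $r_N=\sqrt Ks_0+h_0^2+K^{-\alpha}$.

*Proof.* Let $\Omega(r)=\sup_{\delta\in\mathcal D_r}|\Xi_\delta(\delta^\top u)|$. By Lemma 1 with $Z=1$, the centred part of $\Delta_0(p_\delta\delta^\top u)$ contributes at most $Cr\sqrt Ks_0$ to $\mathbb E\{\Omega(r)1_{\mathcal A}\}$. By (A3), its mean and the term $\Delta_0(1)P(\delta^\top u)$ contribute at most $Cr\epsilon_0$. The last term of $\Xi_\delta$ contributes at most $Cr\sqrt{K/N}$. Hence $\mathbb E\{\Omega(r)1_{\mathcal A}\}\le Crr_N$.

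Since $\Lambda$ is convex and contains $\lambda_t$, we have $\widehat\delta^\top\nabla\widehat G(\widehat\lambda)\ge0$. Since $\rho''\le-c$ on $I$, (A4) with $a=\widehat\delta$ gives, on $\mathcal A$,
$$c\|\widehat\delta\|^2\le CK^{-\alpha}\|\widehat\delta\|+\Omega(\|\widehat\delta\|).$$
Take a large constant $A$ and $r=2^jAr_N$ with $j\ge1$. On $\mathcal A$, the event $r/2<\|\widehat\delta\|\le r$ forces $\Omega(r)\ge cr^2$. By Markov's inequality, its probability is at most $C/(2^jA)$. Summing over $j$ bounds the probability of $\mathcal A\cap\{\|\widehat\delta\|>Ar_N\}$ by $C/A$. ∎

By (5) and Assumption 6, $\zeta r_N\to0$. From now on fix $r=(r_N/\zeta)^{1/2}$, so that $\zeta r\to0$ and $r_N/r\to0$. The event $\mathcal E=\mathcal A\cap\{\|\widehat\delta\|\le r\}$ then has probability tending to one. Write $\|\xi\|_{\mathcal E}=\|\xi1_{\mathcal E}\|_2$.

On $\mathcal E$ we have $|\widehat\delta^\top u|\le\zeta r$, so $\widehat\lambda$ is interior to $\Lambda$ and the gradient vanishes there. By (A4),
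$$fP_t\{(\widehat\pi-\pi)w\}=\Xi_{\widehat\delta}(w)\qquad\text{for every }w=a^\top u.\tag{A5}$$

Next, split $\widehat\pi-\pi=\{p_{\widehat\delta}-\rho'(g)\}+\{\rho'(g)-\pi\}$. For the first part, use Lemma 1 with $M(Z\|u\|)\le\zeta M(Z)$, together with the bias bound in (A3). For the second, use (A3) alone. For $Z=Y$ or non-random $Z=w$, this gives
$$\|\Delta_b\{(\widehat\pi-\pi)Z\}\|_{\mathcal E}\le C(\zeta r+K^{-\alpha})\,\epsilon_bM(Z).\tag{A6}$$
Together, (A3) and (A6) imply $\|\Xi_{\widehat\delta}(w)\|_{\mathcal E}\le C\epsilon_0M(w)$.

### A.3 Linear Functionals of the Weights

The next lemma removes the factor $\sqrt K$ in $r_N$ when the weights are integrated against a given function.

**Lemma 3.** *For every non-random $w$,* $\|P_t\{(\widehat\pi-\pi)w\}\|_{\mathcal E}\le C(\epsilon_0+K^{-\alpha})\|w\|_t$.

*Proof.* Put $d=\widehat\delta^\top u$ and
$$\Theta=\sup_{\|a\|=1}\|a^\top\widehat\delta\|_{\mathcal E}\le r.$$
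For each fixed $x$, $\|d(x)\|_{\mathcal E}\le\zeta\Theta$. On $\mathcal E$, the Cauchy–Schwarz inequality gives $\{P_t(d^2|w|)\}^2\le Cr^2P_t(d^2w^2)$. Taking expectations and using Fubini's theorem,
$$\|P_t(d^2|w|)\|_{\mathcal E}\le C\zeta r\,\Theta\,\|w\|_t.$$
By Taylor's theorem, $|\widehat\pi-\pi-\rho''(g)d|\le C(K^{-\alpha}+d^2)$. Therefore
$$\big\|P_t\{(\widehat\pi-\pi)w\}-P_t\{\rho''(g)wu\}^\top\widehat\delta\big\|_{\mathcal E}\le C(K^{-\alpha}+\zeta r\Theta)\|w\|_t.\tag{A7}$$

The matrix $H=P_t\{\rho''(g)uu^\top\}$ has eigenvalues in $[-C,-c]$. For a unit vector $a$, take $w=a^\top H^{-1}u$, so that $M(w)\le C$. The second term on the left of (A7) is then $a^\top\widehat\delta$, while by (A5) the first has norm at most $C\epsilon_0$. Taking the supremum over $a$,
$$\Theta\le C(\epsilon_0+K^{-\alpha})+C\zeta r\,\Theta.$$
Since $\Theta$ is finite and $\zeta r\to0$, we conclude that $\Theta\le C(\epsilon_0+K^{-\alpha})$.

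For general $w$, the non-random vector $P_t\{\rho''(g)wu\}$ has length at most $C\|w\|_t$. The lemma now follows from (A7). ∎

### A.4 The Expansion

By (1) and (4),
$$\widehat f_h\{\widehat\mu(t)-\mu\}=\Delta_h(\widehat\pi Y-\mu)+fP_t\{(\widehat\pi-\pi)m\}.$$
Let $m_K=\gamma_t^\top u$ and apply (A5) to $w=m_K$. On $\mathcal E$ we obtain the exact identity
$$\widehat f_h\{\widehat\mu(t)-\mu\}=\Delta_h(\widehat\pi Y-\mu)+\Delta_0(Pm_K-\widehat\pi m_K)+\widehat f_0(\mathbb P_N-P)m_K+fP_t\{(\widehat\pi-\pi)(m-m_K)\}.$$

In the first two terms, replacing $\widehat\pi$ by $\pi$ costs $o_P(\epsilon_h+\epsilon_0)$, by (A6). Replacing $m_K$ by $m$ then costs $O_P(K^{-\ell}\epsilon_0)$, by (A3). The third term is $O_P(N^{-1/2})=o_P(s_h)$. By Lemma 3, the fourth is $O_P(K^{-\ell}\epsilon_0+K^{-\alpha-\ell})=o_P(\epsilon_0+h^2)$.

Since $Pm=\mu$ and $P_tZ_1=P_tZ_2=0$, it follows that
$$\widehat f_h\{\widehat\mu(t)-\mu\}=\mathbb P_N\eta+P(W_hZ_1)+P(W_0Z_2)+o_P(\epsilon_h+\epsilon_0).$$
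By (A2) and dominated convergence, $P(W_hZ_1)=fB_1h^2+o(h^2)$ and $P(W_0Z_2)=fB_2h_0^2+o(h_0^2)$. By (A1), the right side is $O_P(\epsilon_h+\epsilon_0)$. Dividing by $\widehat f_h=f+o_P(1)$ proves (6). ∎

## Appendix B. Proofs of Theorems 2 and 3

Conditioning on $(T,U)$ and using Assumption 8 gives
$$\mathbb E|\eta|^{2+\nu}\le C\big(\|L_{U,h}\|_\infty^\nu v_h+\|L_{U,h_0}\|_\infty^\nu v_{h_0}\big).\tag{B1}$$

### B.1 Proof of Theorem 2

The function $b^{1+\beta}L_{U,b}(b\,\cdot)$ has Fourier transform $b^\beta\phi_L(w)/\phi_U(w/b)$. For $b\le1$, this is bounded by $C(1+|w|^\beta)|\phi_L(w)|$. Because $\phi_U(-w)=\overline{\phi_U(w)}$, it converges to $|w|^\beta\phi_L(w)/c_U$ for every $w\ne0$. Dominated convergence and Plancherel's theorem yield
$$\|L_{U,b}\|_\infty\le Cb^{-1-\beta},\qquad b^{1+\beta}L_{U,b}(b\,\cdot)\to J\quad\text{in }L_2(\mathbb R).\tag{B2}$$

The density $f_U$ exists because $\phi_U$ is square integrable. The functions $f_S=f_T*f_U$ and $q_{jk}=(R_{jk}f_T)*f_U$ are bounded and continuous, being convolutions of a bounded function with an integrable one. Consequently $b^{1+2\beta}v_b\to f_S(t)\int J^2$. Thus (5) holds, and Theorem 1 gives the expansion.

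Now let $b=h$ in cases a) and c), and $b=h_0$ in case b). Put
$$J_{1N}=b^{1+\beta}L_{U,h}(b\,\cdot),\qquad J_{2N}=b^{1+\beta}L_{U,h_0}(b\,\cdot).$$
By (B2), this pair converges in $L_2$ to a limit $(J_1,J_2)$. In the three cases, the limit is $(J,0)$, $(0,J)$ and $(J,\tilde c^{-1-\beta}J(\cdot/\tilde c))$, respectively. The mean of $Z_1W_h+Z_2W_0$ tends to zero, so
$$b^{1+2\beta}\operatorname{var}(\eta)=\sum_{j,k}\int J_{jN}(v)J_{kN}(v)\,q_{jk}(t-bv)\,dv+o(1)\to\sum_{j,k}q_{jk}(t)\int J_jJ_k.$$
After division by $f^2$, this is $V_1$, $V_2$ or $V_3$. By (B1) and (B2),
$$N\,\mathbb E\big|\sqrt{b^{1+2\beta}/N}\,\eta\big|^{2+\nu}\le C(Nb)^{-\nu/2}\to0.$$
Lyapunov's central limit theorem completes the proof. ∎

### B.2 Proof of Theorem 3

For $0\le w\le1/b$ we have $w^\beta\le wb^{1-\beta}$. Assumption S therefore gives
$$\|L_{U,b}\|_\infty\le Cb^{\beta_0\wedge0}\int_0^{1/b}\exp(wb^{1-\beta}/\gamma)\,dw\le Cb^{(\beta_0\wedge0)+\beta-1}\exp(b^{-\beta}/\gamma)\le C/e(b).$$
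Hence $v_b\le Ce(b)^{-2}$ and (5) holds. Theorem 1 gives the expansion, and (A1) gives the order of $\mathbb P_N\eta$.

Under non-degeneracy, (B1) bounds the Lyapunov ratio by
$$C\big[N\{e(h)\wedge e(h_0)\}^2(v_h+v_{h_0})\big]^{-\nu/2}\to0.$$
This proves normality. The normal limit also shows that $(s_h+s_{h_0})/|\mathbb P_N\eta|=O_P(1)$, which gives the last assertion. ∎

## Appendix C. Proof of Proposition 1

*The model.* Let $X$ and $T$ be independent and uniform on $[0,1]$ and $[-1,1]$, and let $Y=X$ and $t=0$. Take $U$ Laplace, so that $\beta=2$. Take $L$ Gaussian and $\rho(v)=-(1-v)^2/2$, one of HZ's criteria. Then $\pi\equiv1$ and $\lambda_t=0$.

Set $h=h_0=N^{-1/9}$ and $K=\lceil N^{2/27}\rceil$. Write $W=W_h$, $\widehat f=\widehat f_h$ and $s=s_h$. By Appendix B.1, $s\asymp h^2\asymp K^{-3}$. Here $\eta\equiv0$ and $B_1=B_2=0$, so the expansion would say that $\widehat\mu(t)-\mu=o_P(s)$.

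*The sieve.* Choose $\theta$ and $\ell$ with $\max(\omega,1/4)<\theta<1/2$ and $0<2\ell<1/2-\theta$. Put $z=K^{3-\theta}$ and $p=K^{-\ell}$. For $j<K$, take pairwise disjoint intervals $A_j,A_j'\subset[p/2,p]$ of lengths $z^{-2}$ and $p/(4K)$. The basis functions are
$$w_j=z1_{A_j}+\sqrt K\,1_{A_j'}\quad(j<K),\qquad w_K=X1_{\{X>p\}}.$$
The Gram matrix is diagonal, with entries tending to $1$ or $1/3$. The residual $e_K=X-w_K$ lies in $[0,p]$. We may take $\zeta=z$ and $\alpha=3$. Since $zs\asymp K^{-\theta}$, all the stated hypotheses hold.

*The estimator.* We work on the event $0<\widehat f\le1$, whose probability tends to one. For a function $\varphi$ of $X$, put $\mathbb G(\varphi)=(\mathbb P_N-P)(W\varphi)$ and
$$\xi(\varphi)=\mathbb P_N(W\varphi)-\widehat f\,\mathbb P_N\varphi=\mathbb G(\varphi)-\mathbb G(1)P\varphi-\widehat f(\mathbb P_N-P)\varphi.$$
Both have $L_2$ norm at most $Cs(P\varphi^2)^{1/2}$. If $|\varphi|\le z$ and $P\varphi^2\le2$, then (B2) gives
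$$\mathbb E\,\mathbb G(\varphi)^4\le C(s^4+N^{-3}h^{-6}v_hz^2)\le Cs^4.\tag{C1}$$

Let $\xi_j=\xi(w_j)$ and $Q_j=\mathbb P_N(Ww_j^2)$. For $j<K$, let $a_j=\mathbb G(z1_{A_j})$ and $q=(1+p/4)PW$, so that $q\to1/2$. Then
$$\xi_j=a_j+o(s),\qquad Q_j-q=za_j+\mathbb G(K1_{A_j'})=za_j+o(zs),\tag{C2}$$
where the remainders are measured in $L_2$, uniformly in $j$.

We have $K(zs)^4\to0$, $K^2s^2\to0$ and $Kz^2/N\to0$. A union bound, using (C1) and Chebyshev's inequality, therefore shows that $\max_{j<K}(|Q_j-q|+z|\xi_j|)\to_P0$. Also $Q_K\to_P1/6$ and $\xi_K\to_P0$. With probability tending to one, $\widehat G$ is thus a strictly concave quadratic whose maximiser is $\widehat\lambda_j=\xi_j/Q_j$. Moreover, $\|\widehat\pi-1\|_\infty\to_P0$.

*Its error.* Since $w_K$ is exactly balanced,
$$\widehat f\{\widehat\mu(t)-\mathbb P_NX\}=\xi(e_K)-\sum_{j<K}\widehat\lambda_j\{c_j+\mathbb G(w_je_K)\},\qquad c_j=PW\cdot P(w_je_K)\asymp p^2K^{-1/2}.$$
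Here $\xi(e_K)=O_P(s)$ and $\sum_j|\widehat\lambda_j\mathbb G(w_je_K)|=O_P(Ks^2)=o_P(s)$. In addition, $\sum_jc_j\xi_j=\xi(\sum_jc_jw_j)=O_P(s)$. Substituting $\widehat\lambda_j=\xi_j/q-\xi_j(Q_j-q)/(qQ_j)$ and using (C2),
$$\widehat f\{\widehat\mu(t)-\mathbb P_NX\}\ge p^2K^{-1/2}z\Big\{c\sum_{j<K}a_j^2-o_P(Ks^2)\Big\}+O_P(s).$$

Now $\mathbb Ea_j^2\asymp s^2$ and $\mathbb Ea_j^4\le Cs^4$. By the Paley–Zygmund inequality, $\sum_ja_j^2\ge cKs^2$ with probability bounded away from zero. Since $\mathbb P_NX-\mu=o_P(s)$, it follows that
$$\{\widehat\mu(t)-\mu\}/s\ge cK^{1/2-\theta-2\ell}\to\infty$$
with probability bounded away from zero. The expansion therefore fails. ∎

## References

Ai, C., Huang, W. and Zhang, Z. (2026) Data-driven uniform inference for general continuous treatment models via minimum-variance weighting. arXiv:2602.01595.

Ai, C., Linton, O., Motegi, K. and Zhang, Z. (2021) A unified framework for efficient estimation of general treatment models. *Quant. Econ.*, **12**, 779–816.

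Ben-Michael, E., Feller, A., Hirshberg, D. A. and Zubizarreta, J. R. (2021) The balancing act in causal inference. arXiv:2110.14831.

Chan, K. C. G., Yam, S. C. P. and Zhang, Z. (2016) Globally efficient non-parametric inference of average treatment effects by empirical balancing calibration weighting. *J. R. Statist. Soc. B*, **78**, 673–700.

Fan, J. (1991) Asymptotic normality for deconvolution kernel density estimators. *Sankhyā A*, **53**, 97–110.

Fan, J. and Truong, Y. K. (1993) Nonparametric regression with errors in variables. *Ann. Statist.*, **21**, 1900–1925.

Hirshberg, D. A., Maleki, A. and Zubizarreta, J. R. (2019) Minimax linear estimation of the retargeted mean. arXiv:1901.10296.

Huang, W. and Zhang, Z. (2023) Nonparametric estimation of the continuous treatment effect with measurement error. *J. R. Statist. Soc. B*, **85**, 474–496. Theorem and assumption numbers refer to arXiv:2211.04642.

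Kennedy, E. H., Ma, Z., McHugh, M. D. and Small, D. S. (2017) Non-parametric methods for doubly robust estimation of continuous treatment effects. *J. R. Statist. Soc. B*, **79**, 1229–1245.

Ledoux, M. and Talagrand, M. (1991) *Probability in Banach Spaces*. Berlin: Springer.

Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024) When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

Newey, W. K. (1997) Convergence rates and asymptotic normality for series estimators. *J. Econometr.*, **79**, 147–168.

Portnoy, S. (1988) Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.*, **16**, 356–366.

Stefanski, L. A. and Carroll, R. J. (1990) Deconvoluting kernel density estimators. *Statistics*, **21**, 169–184.

van der Vaart, A. W. and Wellner, J. A. (1996) *Weak Convergence and Empirical Processes*. New York: Springer.

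Zhao, Q. and Percival, D. (2017) Entropy balancing is doubly robust. *J. Causal Inference*, **5**(1).
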